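\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath, amsthm, amsfonts, amssymb, slashed}
\usepackage[colorlinks]{hyperref}
\newcommand{\pa}{\partial}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}^2}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\rD}{\mathrm{D}}
\newcommand{\sF}{\mathsf{F}}
\newcommand{\jp}[1]{\langle #1\rangle}
\DeclareMathOperator{\re}{Re}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Almost sure global solutions under the null condition]{Almost sure global solutions to quasilinear wave systems in 3D under the null condition, without decay or angular regularity}
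\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the small data global existence theorem of Klainerman and Christodoulou holds for almost every datum in an unweighted Sobolev space. The result covers quadratic quasilinear systems under the null condition, and it requires no weight, no symmetry and no angular derivative. The randomization is a unitary mixing of spherical harmonics of comparable degree, which changes neither the Sobolev norms nor the angular regularity of the datum. The proof combines flux estimates with a non-resonant null form estimate. These show that the nonlinear part of the solution gains $7/10$ of an angular derivative, although the datum has none.
\end{abstract}

\maketitle

\section{Introduction}

Klainerman \cite{K} and Christodoulou \cite{C} showed that quasilinear wave equations in three space dimensions have global solutions for small data when the null condition holds. Their data are localized around a point. This hypothesis has since been weakened in several ways. Pusateri and Shatah \cite{PS} and Hidano and Yokoyama \cite{HY} lowered the weights. Gao and Yin \cite{GY} reached the weight $\jp{x}^{1+}$ for irrotational Chaplygin gases. Anderson and Pasqualotto \cite{AP} allowed finitely many distant centers. For data with no weight at all, Gao, Li and Yin \cite{GLY} obtained almost global solutions of cubic systems.

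Recently, Zhang and Zhou \cite{ZZ} proved global existence without using any decay in time. In place of weights they assume that the data have $2+\delta$ small angular derivatives. This is still a form of localization, because a bump at distance $R$ from the origin has angular frequency $R$. It leaves open what happens when only a Sobolev norm is small. In this paper we show that the global existence theorem then remains true for typical data.

We study the system
\begin{equation}\label{eq}
\begin{cases}\Box u=Q(u,u), & u:[0,T]\times\R^3\to\R^m,\\ (u,\pa_tu)|_{t=0}=(u_0,u_1),\end{cases}
\end{equation}
where $\Box=\pa_t^2-\Delta$ and
\[
Q(u,v)=H^{\alpha\beta}(\pa u)\,\pa_\alpha\pa_\beta v+q^{\alpha\beta}_{JK}\,\pa_\alpha u^J\pa_\beta v^K,\qquad H^{\alpha\beta}(\pa u)=h^{\alpha\beta\gamma}_K\pa_\gamma u^K .
\]
Repeated indices are summed, with Greek indices running from $0$ to $3$. The coefficients are constant vectors $q^{\alpha\beta}_{JK}\in\R^m$ and constant symmetric matrices $h_K^{\alpha\beta\gamma}=h_K^{\beta\alpha\gamma}$ with $h_K^{00\gamma}=0$. We impose the null condition
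\begin{equation}\label{null}
h^{\alpha\beta\gamma}_K\xi_\alpha\xi_\beta\xi_\gamma=0,\qquad q^{\alpha\beta}_{JK}\xi_\alpha\xi_\beta=0\qquad\text{for every null }\xi .
\end{equation}
The equation of \cite{ZZ} is the case $m=1$, $q=0$.

We identify the data with the complex function $f=|D|u_0+iu_1$, and we measure it in the translation invariant space
\[
\cH^N:=H^N(\R^3)\cap\dot H^{-1/2}(\R^3).
\]
For $\nu=1,2,4,\dots$ let $E_\nu\subset L^2(\Sp)$ be spanned by the spherical harmonics of degree $l$ with $\nu-1\le l\le2\nu-2$. Let $\Pi_\nu$ be the orthogonal projection onto $E_\nu$. Let $O=(O_\nu)$ be a sequence of independent Haar distributed unitary maps of the spaces $E_\nu$. We define the random datum $f^O$, one component at a time, by
\begin{equation}\label{rand}
\widehat{f^O}(\rho\,\cdot)=\sum_\nu O_\nu\Pi_\nu\hat f(\rho\,\cdot),\qquad\rho>0 .
\end{equation}

\begin{theorem}\label{main}
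Assume \eqref{null} and let $N\ge10^5$ be an integer. There are constants $c,C>0$ such that the following hold for every $f\in\cH^N$.
\begin{enumerate}
\item If $\|f\|_{\cH^N}\le c$, then with probability at least $1-C\exp(-c\|f\|_{\cH^N}^{-2})$ the problem \eqref{eq} with datum $f^O$ has a unique global classical solution, and
\[
\sup_{t\ge0}\|\pa u(t)\|_{H^N}\le C\|f\|_{H^N}.
\]
Moreover there is a free wave $u^+$ with $\|\pa(u-u^+)(t)\|_{H^{N-2}}\to0$ as $t\to\infty$.
\item Almost surely there is $\varepsilon_*>0$ such that, for all $0<\varepsilon<\varepsilon_*$, the datum $\varepsilon f^O$ has a global scattering solution.
\end{enumerate}
\end{theorem}

To our knowledge this is the first global existence theorem for general quadratic quasilinear null form systems in 3D in which the data have neither weighted decay nor angular regularity.

\begin{remark}
The randomization does not restore the missing hypotheses. The map $f\mapsto f^O$ is unitary and commutes with $|D|$ and with each $\Pi_\nu$. It therefore preserves all Sobolev norms and, up to constants, all norms $\|\Lambda^s\cdot\|_{H^n}$, where $\Lambda=(1-\Delta_{\Sp})^{1/2}$. Suppose that the unit frequency part $P_1f$ satisfies $\Lambda^sP_1f\notin L^2$ for every $s>0$. Then the same holds for every $f^O$. Since $\|\Lambda^sP_1g\|_{L^2}\lesssim\|\jp x^sg\|_{L^2}$ for $0\le s\le1$, it follows that $\jp x^sf^O\notin L^2$ for every $s>0$. The radial part of $f$ is only multiplied by a phase, so the solution may focus at arbitrarily late times. By Fubini's theorem, part (2) applies to almost every datum for any probability measure on $\cH^N$ that is invariant under the maps \eqref{rand}.
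\end{remark}

\begin{remark}
We do not prove global existence for \emph{every} small datum in $\cH^N$. We also need much more smoothness than \cite{ZZ}, together with the low frequency condition $f\in\dot H^{-1/2}$. The value of $N$ is not optimized. Randomness is used only to verify bounds on the free evolution of the datum, and the nonlinear result, Theorem \ref{det}, is deterministic.
\end{remark}

The splitting of a solution into a random free wave and a better remainder goes back to Bourgain \cite{B} and to Burq and Tzvetkov \cite{BT}. Haar mixing within spectral blocks is due to Burq and Lebeau \cite{BL}. Burq and Krieger \cite{BK} showed that angular randomization improves Strichartz estimates, and used it to obtain global solutions of a semilinear wave equation. Other probabilistic results for derivative nonlinearities include \cite{Br,KLS}. In those works randomness compensates for missing smoothness, whereas here it compensates for missing localization.

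The proof runs as follows. We use the time translation invariant setting of \cite{ZZ}, in which a coefficient is split into outgoing and incoming parts. We control their interactions with Alinhac's ghost weight \cite{A} and with local energy estimates \cite{MS}. A random free wave satisfies essentially the same bounds as a radial one. These bounds give the remainder almost half an angular derivative. This is not enough, because our flux estimates need more than $2/3$ of a derivative when the remainder acts as a coefficient. The additional gain comes from two facts. A random wave of angular frequency $\nu$ has size $\nu^{-1+}$ in $L^2_tL^\infty_x$, and the null condition cancels the square root of the resonance function. Exploiting them loses derivatives, which we recover from the top order energy.

Section 2 contains the notation and the algebra of null forms. Section 3 proves the energy, flux and local energy estimates. Section 4 treats free waves and proves the non-resonant estimate. The bootstrap argument is formulated in Section 5 and closed in Section 6.

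\section{Preliminaries}

\subsection{Notation and conventions}
\begin{enumerate}
\item Implicit constants may depend on $N$ and on the coefficients of $Q$. We fix
\[
\delta=10^{-3},\qquad\eta=\tfrac1{50},\qquad\sigma=\tfrac7{10}.
\]
\item We write $r=|x|$ and $\hat x=x/r$. The symbols $\pa$, $\nabla$, $\slashed\pa$ and $\Omega$ denote the space-time gradient, the spatial gradient, its angular part and the rotation fields. By $\nabla^n$ we mean any spatial derivative of order $n$. A norm of $\nabla^{\le n}v$ is the sum of the norms of all such derivatives of order at most $n$.
\item Frequencies $\lambda$ range over $2^{\mathbb Z}$, while $\nu,\mu,R$ range over $\{1,2,4,\dots\}$. We set $\cA_R=\{R\le\jp x<2R\}$.
\item $L^pL^q$ means $L^p_tL^q_x$. The norms $L^pL^q(\cA_R)$ and $L^2(\cA_R)$ are space-time norms over $\{x\in\cA_R\}$.
\end{enumerate}

\subsection{Frequency decomposition and function spaces}
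Let $P_\lambda$ be radial homogeneous Littlewood--Paley operators. The projections $\Pi_\nu$ act in the angular variable, and they commute with $P_\lambda$ and with the Fourier transform. We write $f_{\lambda,\nu}=P_\lambda\Pi_\nu f$. Multiplication by a polynomial in $\xi/|\xi|$ changes the degree by a bounded amount, and the degree of a product is at most the sum of the degrees. On the sphere we have $\dim E_\nu\sim\nu^2$ and
\begin{equation}\label{bern}
\|\Pi_\nu g\|_{L^\infty}\lesssim\nu\|g\|_{L^2},\qquad\|\Pi_\nu g\|_{L^2}\lesssim\nu\|g\|_{L^1}.
\end{equation}

\begin{lemma}\label{loc}
Let $0<b<1$ and suppose that $\|G\|_{L^1L^2(\cA_R)}\le R^{-b}$ for all $R$. Then
\[
\|P_\lambda G\|_{L^1L^2}\lesssim\lambda^b,\qquad\|P_\lambda\Pi_\nu G\|_{L^1L^2}\lesssim(\lambda/\nu)^b .
\]
\end{lemma}
\begin{proof}
Let $\|g\|_{L^2}=1$. Bernstein's inequality gives $\|1_{\cA_R}P_\lambda g\|_{L^2}\lesssim\min\{1,\lambda R\}$. For $\nu\ge2$ we also have
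\[
\|1_{\cA_R}\Pi_\nu P_\lambda g\|_{L^2}\lesssim\nu^{-1}\|1_{\cA_R}\Omega P_\lambda g\|_{L^2}\lesssim\lambda R/\nu .
\]
Now use duality and $\sum_R\min\{1,\lambda R/\nu\}R^{-b}\lesssim(\lambda/\nu)^b$.
\end{proof}

Let $S(t)=e^{-it|D|}$. We use the spaces $U^2$ and $V^2$ adapted to $S(t)$; see \cite{KT,HHK}. A $U^2$ atom is a function $\sum_l1_{I_l}(t)S(t)f_l$, where the $I_l$ are disjoint, possibly unbounded intervals and $\sum_l\|f_l\|_{L^2}^2\le1$. The space $V^2$ consists of the bounded $\psi$ for which $S(-t)\psi(t)$ has finite quadratic variation in $L^2$. Multiplication by $1_I(t)$ is bounded on $V^2$. From \cite[Section 2]{HHK} we recall that
\begin{equation}\label{duh}
\Big\|\int_{-\infty}^tS(t-s)G(s)\,ds\Big\|_{U^2}\lesssim\sup_{\|\psi\|_{V^2}\le1}\Big|\iint G\cdot\bar\psi\,dx\,dt\Big|\lesssim\|G\|_{L^1L^2}.
\end{equation}
We also recall that the part $\psi^{\ge M}$ of $\psi$ with modulation $|\tau+|\xi||\gtrsim M$ satisfies
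\begin{equation}\label{mod}
\|\psi^{\ge M}\|_{L^2L^2}\lesssim M^{-1/2}\|\psi\|_{V^2}.
\end{equation}

We call a seminorm \emph{square subadditive} if $\|\sum_l1_{I_l}\phi_l\|^2\lesssim\sum_l\|\phi_l\|^2$ for disjoint intervals $I_l$. For such a seminorm, a bound for free waves extends to $U^2$.

The endpoint Strichartz estimate of Machihara, Nakamura, Nakanishi and Ozawa \cite{MNNO} states that $\|S(t)f\|_{L^2_tL^\infty_rL^p_\omega}\lesssim_p\|f\|_{\dot H^1}$ for $p<\infty$. By Sobolev embedding on the sphere it gives
\begin{equation}\label{str}
\|S(t)f\|_{L^2L^\infty}\lesssim_s\|\Lambda^sf\|_{\dot H^1}\qquad(s>0).
\end{equation}

\subsection{Expressions for null forms}
For a complex function $\phi(t,x)$ we define, with $\omega(\xi)=\xi/|\xi|$,
\[
\rD\phi=i(-1,\omega(D))\phi,\qquad\rD^2\phi=-|D|(-1,\omega(D))^{\otimes2}\phi .
\]
If $\Box u=F$ and $\phi=|D|u+i\pa_tu$, then $(\pa_t+i|D|)\phi=iF$ and
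\begin{equation}\label{dict}
\pa u=\re\rD\phi,\qquad\pa^2u=\re\rD^2\phi+F\,e_0\otimes e_0 .
\end{equation}
Since $h^{00\gamma}_K=0$, the form $Q$ does not involve $\pa_t^2$. We therefore define $Q(\phi,\psi)$ by substituting $\re\rD\phi$ for $\pa u$, and $\re\rD\psi$, $\re\rD^2\psi$ for $\pa v$, $\pa^2v$.

Let $\ell_\pm=\pa(t\mp r)=(1,\mp\hat x)$. For a covector $b$ let $T_\pm b=(b_j\pm\hat x_jb_0)_{j=1,2,3}$. Then
\begin{equation}\label{frame}
b=b_0\ell_\pm+O(|T_\pm b|),\qquad|b|\lesssim|T_+b|+|T_-b| .
\end{equation}
Let $g=(g_+,g_-,g_0)$ be nonnegative sequences on $\mathbb Z$. We say that $g$ \emph{majorizes} a tensor field $A$ of rank $j$ on $\R\times\cA_R$ if, on this set,
\[
A=\alpha_+\ell_+^{\otimes j}+\alpha_-\ell_-^{\otimes j}+A_0,\qquad|\alpha_\pm|\le g_\pm(\lfloor t\mp r\rfloor),\qquad|A_0|\le g_0(\lfloor t\rfloor).
\]
We define $\|\phi\|_{Z_R}$ as the infimum of $\|g\|_{\ell^2}$ over all $g$ that majorize both $\rD\phi$ and $\rD^2\phi$. This seminorm is square subadditive. With the same arguments of $g_\pm$ and $g_0$ understood, we put
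\[
\cG(b)=g_+|T_+b|+g_-|T_-b|+g_0|b| .
\]

\begin{lemma}\label{alg}
Let $g$ majorize $\rD\phi$ and $\rD^2\phi$, and write $A=\re\rD\phi$, $A'=\re\rD^2\phi$. On $\R\times\cA_R$ we have, componentwise,
\begin{align}
&|h^{\alpha\beta\gamma}A'_{\alpha\gamma}b_\beta|\lesssim\cG(b),\qquad|h^{\alpha\beta\gamma}A_\gamma b_\alpha b_\beta|+|h^{\alpha\beta\gamma}A'_{\mu\gamma}b_\alpha b_\beta|\lesssim\cG(b)|b|,\label{alg1}\\
&|Q(\phi,\psi)|+|Q(\psi,\phi)|\lesssim\cG(\re\rD\nabla^{\le1}\psi),\label{alg2}\\
&|Q(\phi,\phi)|\,|b|\lesssim\|g\|_{\ell^\infty}\cG(b).\label{alg3}
\end{align}
In \eqref{alg2}, the derivative $\nabla$ is needed only for the quasilinear part of $Q(\phi,\psi)$.
\end{lemma}
\begin{proof}
The contribution of $A_0$ is acceptable. In the contribution of $\alpha_\pm$, expand the other factors along $\ell=\ell_\pm$ by \eqref{frame}. The term in which every slot contains $\ell$ vanishes by \eqref{null}. This proves \eqref{alg1} and \eqref{alg2}, except for the term containing $B=\re\rD^2\psi$.

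For that term let $\tau=\sum_i|T_\pm\re\rD\pa_i\psi|$. Then $B_{i\beta}=B_{i0}\ell_\beta+O(\tau)$. The symmetry of $B_{ij}$ forces $B_{i0}=c\,\ell_i+O(\tau)$ for a scalar $c$. Hence $B_{\alpha\beta}=c\,\ell_\alpha\ell_\beta+O(\tau)$ for $(\alpha,\beta)\ne(0,0)$, and \eqref{null} applies again.

Finally, \eqref{null} gives $|Q(\phi,\phi)|\lesssim g_+g_-+g_0(g_++g_-+g_0)$. Together with \eqref{frame} this proves \eqref{alg3}.
\end{proof}

For a space-time region $\mathcal O$ we define
\[
\|b\|_{\cF(\mathcal O)}^2=\sup_t\int1_{\mathcal O}|b|^2dx+\sum_\pm\sup_{n\in\mathbb Z}\iint_{\mathcal O\cap\{\lfloor t\mp r\rfloor=n\}}|T_\pm b|^2dx\,dt .
\]
Let $\mathcal O_{R,j}=[jR,(j+1)R)\times\cA_R$ and $\|b\|_{\cF_R}^2=\sum_{j\in\mathbb Z}\|b\|^2_{\cF(\mathcal O_{R,j})}$. This seminorm is also square subadditive. We have
\begin{equation}\label{bil}
\|\cG(b)\|_{L^2(\cA_R)}\lesssim\|g\|_{\ell^2}\|b\|_{\cF(\R^{1+3})},\qquad\|\cG(b)\|_{L^1L^2(\cA_R)}\lesssim R^{1/2}\|g\|_{\ell^2}\|b\|_{\cF_R}.
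\end{equation}
The first bound is immediate from the definitions. For the second, apply the first on each $\mathcal O_{R,j}$, where only the values of $g$ at points $n$ with $|n-jR|\lesssim R$ occur. Then use the Cauchy--Schwarz inequality in $t$ and in $j$.

\section{Balance laws and local energy estimates}

In this section functions are defined for $0\le t\le T$ and extended by zero, and they vanish at spatial infinity. We set
\[
\|v\|_{LE}^2=\sup_RR^{-1}\int_0^T\!\!\int_{\cA_R}\big(|\pa v|^2+R^{-2}|v|^2\big),\qquad\|v\|_E=\|\pa v\|_{\cF(\R^{1+3})}+\|v\|_{LE}.
\]

\subsection{Balance laws}
We use multipliers $Mv=X^\mu\pa_\mu v+\chi v$ of two kinds. For each of them,
\begin{equation}\label{flat}
\Box v\cdot Mv=\pa_\mu J^\mu+\mathcal B .
\end{equation}

(I) Take $X=\varphi(t\mp r)\pa_t$ and $\chi=0$, where $\varphi$ decreases linearly from $2$ to $1$ on an interval $[n,n+1]$ and is constant on either side of it. Then
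\[
J^0=\tfrac12\varphi|\pa v|^2,\qquad\mathcal B=\tfrac12|\varphi'||T_\pm\pa v|^2 .
\]

(II) Take $X=\frac r{r+R}\pa_r$ and $\chi=\frac1{r+R}$. Then $J^0=\pa_tv\cdot Mv$ and
\[
\mathcal B=\frac{R\,(|\pa_tv|^2+|\pa_rv|^2)}{2(r+R)^2}+\frac{2r+R}{2(r+R)^2}|\slashed\pa v|^2+\frac{R\,|v|^2}{r(r+R)^3}.
\]
Thus $\mathcal B\ge0$, and $\mathcal B\gtrsim R^{-1}(|\pa v|^2+R^{-2}|v|^2)$ on $\cA_R$.

For symmetric matrices $H^{\alpha\beta}=H^{\beta\alpha}$ we have
\begin{equation}\label{pert}
\begin{aligned}
H^{\alpha\beta}\pa_\alpha\pa_\beta v\cdot Mv={}&\pa_\mu\tilde J^\mu-(\pa_\alpha H^{\alpha\beta})\pa_\beta v\cdot Mv+\tfrac12(XH^{\alpha\beta})\pa_\alpha v\cdot\pa_\beta v\\
&-H^{\alpha\beta}\pa_\beta v\cdot(\pa_\alpha X^\mu\pa_\mu v+v\,\pa_\alpha\chi)\\
&+(\tfrac12\pa_\mu X^\mu-\chi)H^{\alpha\beta}\pa_\alpha v\cdot\pa_\beta v,
\end{aligned}
\end{equation}
where $\tilde J^\mu=H^{\mu\beta}\pa_\beta v\cdot Mv-\frac12X^\mu H^{\alpha\beta}\pa_\alpha v\cdot\pa_\beta v$.

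\subsection{Local energy estimates}

\begin{proposition}\label{lin}
Let $u$ be a smooth solution of \eqref{eq}, and suppose that $\phi=|D|u+i\pa_tu$ satisfies $\|\phi\|_{Z_R}\le\varepsilon_1R^{-1/2-\eta}$ for all $R$, with $\varepsilon_1$ small. If $\Box v-H^{\alpha\beta}(\pa u)\pa_\alpha\pa_\beta v=G$, then
\[
\|v\|_E\lesssim\|\pa v(0)\|_{L^2}+\sum_RR^{1/2}\|G\|_{L^2(\cA_R)}.
\]
\end{proposition}
\begin{proof}
We subtract \eqref{pert} from \eqref{flat} and integrate. On each $\cA_R$ choose a majorant with $\|g\|_{\ell^2}\le2\varepsilon_1R^{-1/2-\eta}$. In particular $|H|\lesssim\varepsilon_1\jp r^{-1/2}$.

For (I), the boundary density $J^0-\tilde J^0$ is comparable to $|\pa v|^2$. For (II), the boundary terms are $O(\sup_t\|\pa v(t)\|_{L^2}^2)$ by Hardy's inequality. Put $|\tilde\pa v|=|\pa v|+|v|/\jp r$. By \eqref{dict}, \eqref{alg1} and \eqref{alg3}, the two terms of \eqref{pert} containing a derivative of $H$ are $O(\cG(\pa v)|\tilde\pa v|)$. The last term is $O(\cG(\pa v)|\pa v|)$ by \eqref{alg1}.

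It remains to treat the second line of \eqref{pert}. For (II) it is $O(\varepsilon_1\jp r^{-3/2}|\tilde\pa v|^2)$. For (I) it equals $-\varphi'\ell_{\pm\alpha}H^{\alpha\beta}\pa_\beta v\cdot\pa_tv$. Decomposing $\pa u$ as in Lemma \ref{alg}, we bound this by
\[
\cG(\pa v)|\pa v|+|\varphi'|g_\mp|\pa v|^2\lesssim\cG(\pa v)|\pa v|+\varepsilon_1|\varphi'||T_\pm\pa v|^2,
\]
where we used \eqref{frame}.

By \eqref{bil},
\[
\iint\cG(\pa v)|\tilde\pa v|\lesssim\sum_R\varepsilon_1R^{-1/2-\eta}\|v\|_E\cdot R^{1/2}\|v\|_{LE}\lesssim\varepsilon_1\|v\|_E^2 .
\]
The other errors obey the same bound. We use (I) first and then (II), and take the supremum over the final time, over $n$ and over $R$. This gives
\[
\|v\|_E^2\lesssim\|\pa v(0)\|_{L^2}^2+\varepsilon_1\|v\|_E^2+\|v\|_E\sum_RR^{1/2}\|G\|_{L^2(\cA_R)},
\]
and the proposition follows.
\end{proof}

\begin{lemma}\label{cube}
For any $v$ we have
\[
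\|\pa v\|_{\cF_R}\lesssim\|v\|_E+R^{1/2}\sum_{R/2\le R'\le2R}\|\Box v\|_{L^2(\cA_{R'})}.
\]
Consequently $\|\re\rD\psi\|_{\cF_R}\lesssim\|\psi\|_{U^2}$.
\end{lemma}
\begin{proof}
Multiply the identity (I) by a cutoff that equals $1$ on $\mathcal O_{R,j}$, is supported in a slightly larger region $\mathcal O'_{R,j}$, and has gradient $O(R^{-1})$. We get
\[
\|\pa v\|^2_{\cF(\mathcal O_{R,j})}\lesssim\iint_{\mathcal O'_{R,j}}\big(R^{-1}|\pa v|^2+R|\Box v|^2\big)+\int_{\mathcal O'_{R,j}\cap\{t=0\}}|\pa v|^2 .
\]
Summing in $j$ proves the first claim. For free waves the right side of that claim is bounded by the energy, by Proposition \ref{lin} with $u=0$. The second claim follows by time translation and square subadditivity.
\end{proof}

Combining \eqref{alg2}, \eqref{bil} and Lemma \ref{cube}, we obtain for $n\le N$
\begin{equation}\label{abs}
\begin{aligned}
&\|\nabla^{\le n}Q(\phi,\psi)\|_{L^1L^2(\cA_R)}+\|\nabla^{\le n}Q(\psi,\phi)\|_{L^1L^2(\cA_R)}\\
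&\qquad\lesssim R^{1/2}\|\nabla^{\le n}\phi\|_{Z_R}\|\nabla^{\le n+1}\psi\|_{U^2}.
\end{aligned}
\end{equation}

\begin{proposition}\label{top}
Let $u$ be a smooth solution of \eqref{eq} with datum $f$, and let $F=Q(u,u)$. Suppose that $\|\nabla^{\le N/2}\phi\|_{Z_R}\le\varepsilon_1R^{-1/2-\eta}$ for all $R$, with $\varepsilon_1$ small. Then
\[
\|\nabla^{\le N}u\|_E\lesssim\|f\|_{H^N},\qquad\|F\|_{L^1H^{N-2}}\lesssim\varepsilon_1\|f\|_{H^N}.
\]
\end{proposition}
\begin{proof}
Apply Proposition \ref{lin} to $v=\nabla^nu$ with $n\le N$. The source $G$ is a sum of null forms in $\nabla^{n_1}u$ and $\nabla^{n_2}u$ with $n_1+n_2=n$. In the quasilinear terms, the factor that carries the additional second derivatives has $n_2\le n-1$. We place the factor with fewer spatial derivatives in $Z_R$. Then \eqref{alg2} and \eqref{bil} give
\[
\|G\|_{L^2(\cA_R)}\lesssim\varepsilon_1R^{-1/2-\eta}\|\nabla^{\le N}u\|_E,
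\]
and the first estimate follows by absorption.

The same bound holds for $\nabla^{\le N-1}F$ in place of $G$. By Lemma \ref{cube}, $\|\pa\nabla^{\le N-1}u\|_{\cF_R}\lesssim\|f\|_{H^N}$. The second inequality in \eqref{bil} now gives
\[
\|\nabla^{\le N-2}F\|_{L^1L^2(\cA_R)}\lesssim\varepsilon_1R^{-\eta}\|f\|_{H^N},
\]
which we sum over $R$.
\end{proof}

\section{Free waves and a non-resonant null form estimate}

\subsection{Deterministic and random free waves}
Let $G_\nu$ be independent matrices acting on $E_\nu$. Their entries in an orthonormal basis are independent centered complex Gaussians of variance $1/\dim E_\nu$. Define $f^G$ by \eqref{rand} with $G_\nu$ in place of $O_\nu$. The localization in direction used in the next proof is a standard consequence of angular regularity; compare \cite{S}.

\begin{proposition}\label{free}
Let $f=\Pi_\nu f$ have frequency $|\xi|\sim\lambda$ and $\|f\|_{L^2}=1$. For $n\le N$ and every $s>0$,
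\begin{align}
\|\nabla^nS(t)f\|_{Z_R}&\lesssim_s\jp\lambda^{n+4}(\nu R)^s\min\{1,\nu^{4/3}R^{-1}\},\label{f1}\\
\E\|\nabla^nS(t)f^G\|_{Z_R}&\lesssim_s\jp\lambda^{n+4}(\nu+R)^{-1+s},\label{f2}\\
\E\|S(t)f^G\|_{L^2L^\infty}&\lesssim_s\lambda\,\nu^{-1+s}.\label{f3}
\end{align}
\end{proposition}
\begin{proof}
It suffices to treat $\lambda=1$. Indeed, rescaling turns $\cA_R$ into a set covered by $O(\log(2+\lambda))$ annuli $\cA_{R'}$, with $R'\sim\jp{\lambda R}$ unless $R=1$. It multiplies $\|g\|_{\ell^2}$ by $O(\lambda)$ if $\lambda\le1$, and by $O(\lambda^{n+5/2})$ if $\lambda\ge1$. For $\lambda\le1$ the factor $\lambda$ compensates for the change from $R$ to $\lambda R$. The bound \eqref{f3} is scale invariant.

Let $\sF(y,\omega)=(2\pi)^{-3}\int_0^\infty e^{iy\rho}\hat f(\rho\omega)\rho^2d\rho$. Up to a constant, each field that we have to majorize is
\begin{equation}\label{rep}
A(t,x)=\int_{\Sp}(-1,\omega)^{\otimes j}p(\omega)\,\sF(x\cdot\omega-t,\omega)\,d\omega,
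\end{equation}
where $p$ is a polynomial and $\sF$ may be replaced by one of its $y$-derivatives. All derivatives and primitives of $\sF$ in $y$ have norm $O(1)$ in $L^2(\R\times\Sp)$, so we do not distinguish them in the notation. Put $\mathfrak F(y)=\|\sF(y,\cdot)\|_{L^2(\Sp)}$. By Sobolev's inequality in $y$, for $d\ge1$,
\begin{equation}\label{window}
\sum_{k\in\mathbb Z}\Big\|\sup_{|y-k|\le d}|\sF(y,\cdot)|\Big\|^2_{L^2(\Sp)}\lesssim d,\qquad\sum_{k\in\mathbb Z}\int_{|y-k|\le d}\mathfrak F^2dy\lesssim d .
\end{equation}

Write $\sF=\sum_lc_l(y)Y_l(\omega)$ in an orthonormal basis of $E_\nu$, and let $\sF^G$ correspond to $f^G$. For a bounded function $b$ on $\Sp$, the Gaussian variable $\int b(\omega)\sF^G(x\cdot\omega-t,\omega)d\omega$ has variance
\[
\frac1{\dim E_\nu}\sum_l\big\|\Pi_\nu[b(\omega)c_l(x\cdot\omega-t)]\big\|^2_{L^2(\Sp)}.
\]
By \eqref{bern} and Minkowski's inequality, this variance is
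\begin{equation}\label{var}
\lesssim\min\Big\{\nu^{-2}\!\int_{\Sp}|b|^2\,\mathfrak F(x\cdot\omega-t)^2d\omega,\ \Big(\int_{\Sp}|b|\,\mathfrak F(x\cdot\omega-t)\,d\omega\Big)^2\Big\}.
\end{equation}
We also recall that $\int_{\Sp}k(x\cdot\omega)d\omega=\frac{2\pi}r\int_{-r}^rk(y)dy$.

Fix a small $s_1>0$, depending on $s$. Consider a union of $O(R^3)$ unit space-time cubes, and a Gaussian field whose values and first derivatives have variance at most $V$ there. The embedding $W^{1,p}\subset L^\infty$ with $p$ large shows that its supremum has second moment $O(R^{s_1}V)$. Below, first derivatives always satisfy the same variance bounds as the fields themselves.

\emph{Step 1: bounds valid for every $R$.} We put all of $A$ into $A_0$. By \eqref{str} and Sobolev's inequality in time, $\|g_0\|_{\ell^2}\lesssim\nu^{s_1}$.

In the random case, the first bound in \eqref{var} shows that the variance at $(t,x)$ is $O(\nu^{-2}R^{-1}\int_{|y+t|\le2R}\mathfrak F^2)$ if $R\ge2$. If $R=1$, it is $O(\nu^{-2}\sup_{|y+t|\le2}\mathfrak F^2)$. Hence, by \eqref{window},
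\begin{equation}\label{near}
\E\|g_0\|_{\ell^2}^2\lesssim R^{s_1}\nu^{-2}.
\end{equation}
This proves \eqref{f1} for $R\lesssim\nu^{4/3}$, and \eqref{f2} for $R^{1-s_1}\lesssim\nu$.

\emph{Step 2: the remaining $R$.} Put
\[
\vartheta=R^{s_1}\max\{\nu R^{-1},R^{-1/2}\},\qquad d=R\vartheta^2\ge1 .
\]
After Step 1 we may assume $\vartheta\le1/10$. Use smooth cutoffs in $\omega$ to split \eqref{rep} into the caps $|\omega\mp\hat x|\le2\vartheta$ and the region $|\omega\pm\hat x|\ge\vartheta$.

In the last region we use polar coordinates about $\hat x$, so that $x\cdot\omega=r\cos\theta$, and we integrate by parts in $\theta$. Each integration replaces $\sF$ by a primitive in $y$ and gains a factor
\[
(\nu+\vartheta^{-1})(R\vartheta)^{-1}\lesssim R^{-s_1}.
\]
By \eqref{window}, this region contributes $O(R^{-10}\|f\|_{L^2})$ to $\|g_0\|_{\ell^2}$. The same holds for $f^G$, and $\E\|f^G\|_{L^2}^2=1$.

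On the cap around $\pm\hat x$ we have
\[
(-1,\omega)=-\ell_\pm+O(\vartheta),\qquad x\cdot\omega-t=-(t\mp r)+O(d).
\]
The term $-\ell_\pm$ defines $\alpha_\pm$, and the $O(\vartheta)$ errors are put into $A_0$. On the set $\lfloor t\mp r\rfloor=k$, the Cauchy--Schwarz inequality and \eqref{bern} give
\[
|\alpha_\pm|\lesssim\min\{\vartheta,\nu\vartheta^2\}\Big\|\sup_{|y+k|\lesssim d}|\sF(y,\cdot)|\Big\|_{L^2(\Sp)}.
\]
By \eqref{window} it follows that
\begin{equation}\label{far1}
\|g_\pm\|_{\ell^2}\lesssim\min\{\vartheta,\nu\vartheta^2\}\,d^{1/2}\lesssim R^{3s_1}\big(\nu^2R^{-3/2}+\nu R^{-1}\big).
\end{equation}
In the random case, \eqref{var} bounds the variance of $\alpha_\pm$ on the same set by
\[
C\min\{\nu^{-2}R^{-1},dR^{-2}\}\int_{|y+k|\lesssim d}\mathfrak F^2dy .
\]
Therefore
\begin{equation}\label{far2}
\E\|g_\pm\|_{\ell^2}^2\lesssim R^{s_1}d\min\{\nu^{-2}R^{-1},dR^{-2}\}\lesssim R^{-2+5s_1}.
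\end{equation}
In \eqref{far1} and \eqref{far2} we used the first entry of the minimum for $R\le\nu^2$ and the second for $R\ge\nu^2$.

For $A_0$ there is an additional factor $\vartheta$. On the other hand, at a fixed time the variable $y$ ranges over a window of length $O(R)$ instead of $O(d)$. Since $\vartheta^2R=d$, the bounds \eqref{far1} and \eqref{far2} hold for $g_0$ too. Finally, $\nu^2R^{-3/2}\le\nu^{4/3}R^{-1}$ when $R\ge\nu^{4/3}$. This proves \eqref{f1} and \eqref{f2}.

\emph{Step 3.} To prove \eqref{f3} we sum over the annuli. For $R\le\nu^2$ we use \eqref{near}. For $R\ge\nu^2$ we use \eqref{f2} and $\|\phi\|_{L^2L^\infty(\cA_R)}\lesssim R^{1/2}\|\phi\|_{Z_R}$.
\end{proof}

Set $e(\lambda)=\lambda^{1/3}\jp\lambda^{-N+6}$. Let $\|f\|_Y$ be the least $M$ such that, for all $\lambda,\nu,R$ and all $n\le N$,
\begin{equation}\label{Y}
\begin{aligned}
\|\nabla^nS(t)f_{\lambda,\nu}\|_{Z_R}&\le M\jp\lambda^ne(\lambda)(\nu+R)^{-1+\delta},\\
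\|S(t)f_{\lambda,\nu}\|_{L^2L^\infty}&\le Me(\lambda)\nu^{-1+\delta}.
\end{aligned}
\end{equation}

\begin{corollary}\label{prob}
For $p\ge1$ we have $(\E\|f^O\|_Y^p)^{1/p}\lesssim\sqrt p\,\|f\|_{\cH^N}$.
\end{corollary}
\begin{proof}
Bound the supremum that defines $\|f^G\|_Y$ by a sum, and apply \eqref{f2} and \eqref{f3} with $s=\delta/2$. Since $\|f_{\lambda,\nu}\|_{L^2}\lesssim\lambda^{1/2}\jp\lambda^{-N-1/2}\|f\|_{\cH^N}$, we get $\E\|f^G\|_Y\lesssim\|f\|_{\cH^N}$. The $L^p$ norm of a seminorm of a Gaussian vector is at most $C\sqrt p$ times its mean \cite[Section 3.1]{LT}. This proves the claim for $f^G$.

We pass to $f^O$ by the comparison argument of Marcus and Pisier \cite{MP}. In the polar decomposition $G_\nu=O_\nu|G_\nu|$, the factor $O_\nu$ is Haar distributed and independent of $|G_\nu|$. By unitary invariance, $\E|G_\nu|=c_\nu I$. The normalized traces of $|G_\nu|^2$ and $|G_\nu|^4$ have means $1$ and $2$, so H\"older's inequality gives $c_\nu\ge2^{-1/2}$. Put $\tilde f=\sum_\nu c_\nu^{-1}\Pi_\nu f$. Then $f^O=\E[\tilde f^G\mid O]$, and Jensen's inequality finishes the proof.
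\end{proof}

\subsection{A non-resonant null form estimate}
The next estimate is deterministic. It converts the $L^2L^\infty$ bound in \eqref{Y} into angular regularity of the Duhamel term.

\begin{proposition}\label{NR}
Let $a=S(t)f$ and $v=S(t)f'$ have frequencies $\lambda_1$ and $\lambda_2$, and suppose that $f=\Pi_\mu f$. Let $I$ be a bounded interval. Put $\lambda_*=\min\{\lambda,\lambda_1,\lambda_2\}$ and $\lambda^*=\max\{1,\lambda_1,\lambda_2\}$. Then
\begin{multline*}
\Big\|P_\lambda\int_{-\infty}^tS(t-s)1_I(s)Q(a,v)(s)\,ds\Big\|_{U^2}\\
\lesssim(\lambda^*)^2\lambda_*^{-1/2}\big(\log(2\mu)\|a\|_{L^2L^\infty}+\mu^{-1}\|f\|_{L^2}\big)\|f'\|_{L^2}.
\end{multline*}
The same bound holds with $Q(v,a)$ in place of $Q(a,v)$.
\end{proposition}
\begin{proof}
By \eqref{duh} it suffices to bound $\iint Q(a,v)\cdot\bar\psi$. Here $\psi$ has frequency $\lambda$, is supported in $I$, and satisfies $\|\psi\|_{V^2}\lesssim1$. Expanding the real parts gives trilinear forms in $a$ or $\bar a$, in $v$ or $\bar v$, and in $\bar\psi$.

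Let $\xi_1+\xi_2+\xi_3=0$ be the frequencies of the three factors. Put $b_j=|\xi_j|$ for an unconjugated factor and $b_j=-|\xi_j|$ for a conjugated one. Let $\omega_j=\xi_j/b_j\in\Sp$. The symbol of each form is a sum of terms
\[
|\xi_1|^{j_1}|\xi_2|^{j_2}\,p(\omega_1,\omega_2),\qquad j_1,j_2\ge0,\quad j_1+j_2\le1 .
\]
Here $p$ is a polynomial, and $p(\omega,\omega)=0$ on $\Sp$ by \eqref{null}. The radial factors cost $O(\lambda^*)$.

Since $a$ and $v$ are free waves, $\psi$ enters only at the modulation $|\Phi|$, where $\Phi=b_1+b_2+b_3$. For $\{i,j,l\}=\{1,2,3\}$, the identity $|\xi_i+\xi_j|^2=b_l^2$ gives
\[
\Phi\,(\Phi-2b_l)=b_ib_j|\omega_i-\omega_j|^2 .
\]
As $|\Phi-2b_l|\lesssim\max\{|\xi_i|,|\xi_j|\}$, we obtain
\begin{equation}\label{res}
|\Phi|\gtrsim\lambda_*\max_{i,j}|\omega_i-\omega_j|^2 .
\end{equation}

For dyadic $\theta\le1$ choose nested partitions of $\Sp$ into cells $\kappa$. Each cell has diameter at most $\theta/2$ and contains a cap of radius $\sim\theta$ with center $\omega_\kappa$. Let $\chi$ be smooth, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Put $\chi_\kappa(\omega)=\chi(|\omega-\omega_\kappa|/\theta)$. Let $\hat\kappa$ be the parent of $\kappa$, with the convention $\chi_{\hat\kappa}=1$ when $\theta=1$. For almost all directions,
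\[
1=\sum_\theta\sum_\kappa1_\kappa(\omega_2)\big[\chi_{\hat\kappa}(\omega_1)\chi_{\hat\kappa}(\omega_3)-\chi_\kappa(\omega_1)\chi_\kappa(\omega_3)\big].
\]
The bracket vanishes unless $\theta\le\max\{|\omega_1-\omega_\kappa|,|\omega_3-\omega_\kappa|\}\le5\theta$. By \eqref{res}, in the terms of scale $\theta$ we may therefore replace $\psi$ by $\psi^{\ge\lambda_*\theta^2}$. After this we estimate the two products in the bracket separately.

Expand $p$ at $(\omega_\kappa,\omega_\kappa)$. There is no constant term. Thus $p$ times the cutoffs equals $\theta$ times a bounded number of products of symbols in $\omega_1$, $\omega_2$ and $\omega_3$. The first is a smooth bump $\zeta$ adapted to a cap of radius $O(\theta)$. The other two are bounded and supported within $O(\theta)$ of $\kappa$. We put the three factors in $L^2L^\infty$, $L^\infty L^2$ and $L^2L^2$, and sum over $\kappa$ by the Cauchy--Schwarz inequality. By \eqref{mod}, the scale $\theta$ contributes at most
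\begin{equation}\label{scale}
C\lambda^*\,\theta\,(\lambda_*\theta^2)^{-1/2}\sup_\zeta\|\zeta(D)a\|_{L^2L^\infty}\|f'\|_{L^2}.
\end{equation}
The powers of $\theta$ cancel.

On frequencies $\sim\lambda_1$, the multiplier $\zeta(D)$ is given by a kernel of bounded $L^1$ norm. Hence $\|\zeta(D)a\|_{L^2L^\infty}\lesssim\|a\|_{L^2L^\infty}$. We use this for the $O(\log2\mu)$ scales with $\theta\ge\mu^{-5}$. For the other scales, \eqref{bern} gives
\[
\|\zeta(D)f\|_{L^2}\lesssim\theta\mu\|f\|_{L^2},\qquad\|\Lambda\zeta(D)f\|_{L^2}\lesssim\mu^2\|f\|_{L^2}.
\]
By interpolation and \eqref{str} with $s=1/2$,
\[
\|\zeta(D)a\|_{L^2L^\infty}\lesssim\lambda_1\theta^{1/2}\mu^{3/2}\|f\|_{L^2}.
\]
Its sum over $\theta<\mu^{-5}$ is $O(\lambda_1\mu^{-1}\|f\|_{L^2})$. Summing \eqref{scale} proves the proposition.
\end{proof}

\section{Formulation of the bootstrap argument}

Theorem \ref{main} will follow from Corollary \ref{prob} and the next result.

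\begin{theorem}\label{det}
There is $\varepsilon_0>0$ with the following property. If $\varepsilon:=\|f\|_{\cH^N}+\|f\|_Y\le\varepsilon_0$, then \eqref{eq} with datum $f$ has a unique global classical solution, and
\begin{equation}\label{goal}
\sup_{t\ge0}\|\pa u(t)\|_{H^N}\lesssim\|f\|_{H^N},\qquad\|Q(u,u)\|_{L^1H^{N-2}}\lesssim\varepsilon^2 .
\end{equation}
\end{theorem}

We use the classical local theory \cite[Chapter VI]{H}. For $\pa u(0)$ small in $H^N$ there is a unique local solution. It depends continuously on the data in $H^{N-1}$ on bounded subsets of $H^N$, it retains any higher regularity, and it continues as long as $\|\pa u\|_{H^N}$ stays small.

Our argument uses only that the datum is a sum of pieces $f_{\lambda,\nu}$ obeying \eqref{Y}, and that it is small in $\cH^N$. Finite partial sums of $\sum f_{\lambda,\nu}$ have these properties and converge to $f$ in $\cH^N$. By the local theory and Fatou's lemma, it is enough to prove \eqref{goal} uniformly for such partial sums. We therefore assume from now on that the sum is finite. Then $\pa u$ is continuous in time with values in every $H^n$. The same is true of $\Omega\pa u$, by the energy estimate for the equation of $\Omega u$.

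Let $[0,T]$ be contained in the interval of existence. Put
\[
F=1_{[0,T]}Q(u,u),\qquad a=S(t)f,\qquad w=i\int_{-\infty}^tS(t-s)F(s)\,ds,\qquad\phi=a+w .
\]
On $[0,T]$ we have $\phi=|D|u+i\pa_tu$, so $F=1_{[0,T]}Q(\phi,\phi)$. Let $k$ be the least even integer with $k\ge N/2+7$, and define
\[
\mathcal N(T)=\sup_{\lambda,\nu}\ \nu^\sigma\lambda^{-\delta}\jp\lambda^k\|w_{\lambda,\nu}\|_{U^2}.
\]
On $[0,T]$, both $F$ and $\Omega F$ are bounded in $L^1_x\cap H^n_x$ for all $n$. Since $\sigma<1$, it follows from \eqref{duh} that $\mathcal N$ is finite and continuous, with $\mathcal N(0)=0$. We make the bootstrap assumption
\begin{equation}\label{BA}
\mathcal N(T)\le\varepsilon .
\end{equation}

\begin{proposition}\label{close}
If $\varepsilon$ is small and \eqref{BA} holds, then \eqref{goal} holds on $[0,T]$ and $\mathcal N(T)\lesssim\varepsilon^2$.
\end{proposition}

By continuity, this proposition implies Theorem \ref{det}.

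\section{Proof of the global existence results}

\subsection{Closing the bootstrap argument}

\begin{proof}[Proof of Proposition \ref{close}]
We write $w_\nu=\Pi_\nu w$. By \eqref{Y}, any sum $a'$ of pieces $a_{\lambda,\nu}=S(t)f_{\lambda,\nu}$ satisfies
\begin{equation}\label{Za}
\|\nabla^{\le k+2}a'\|_{Z_R}\lesssim\varepsilon R^{-1+2\delta}.
\end{equation}

\medskip\noindent\textbf{(A). The top order energy.}
The bound \eqref{f1} extends to $U^2$. Apply it with $s=\delta$, use \eqref{BA}, and sum over $\lambda$. For $n=k-5$ this gives
\begin{equation}\label{Zw}
\|\nabla^{\le n}w_\nu\|_{Z_R}\lesssim\varepsilon\,\nu^{-\sigma+2\delta}R^\delta\min\{1,\nu^{4/3}R^{-1}\}.
\end{equation}
The sum of the right side over $\nu$ is $O(\varepsilon R^{-\frac34(\sigma-2\delta)+\delta})$, and
\[
\tfrac34(\sigma-2\delta)-\delta>\tfrac12+\eta .
\]
This is the step that requires $\sigma>2/3$. Together with \eqref{Za}, we obtain
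\begin{equation}\label{Zphi}
\|\nabla^{\le n}\phi'\|_{Z_R}\lesssim\varepsilon R^{-1/2-\eta}
\end{equation}
for $\phi'=\phi$, and also for $\phi'=\sum_{\mu\le\mu_0}\Pi_\mu\phi$ with any $\mu_0$. Since $k-5\ge N/2$, Proposition \ref{top} applies. It proves \eqref{goal} on $[0,T]$.

\medskip\noindent\textbf{(B). Recovering derivatives.}
By \eqref{goal} and \eqref{duh},
\[
\|w_{\lambda,\nu}\|_{U^2}\lesssim\varepsilon^2\jp\lambda^{-N+2}.
\]
Take the geometric mean of this bound and \eqref{BA}, with weights $\delta$ and $1-\delta$. Since $\delta(N-2-k)\ge13$, we get
\[
\|w_{\lambda,\nu}\|_{U^2}\lesssim\varepsilon\,\nu^{-\sigma+\delta}\lambda^{\delta/2}\jp\lambda^{-k-12}.
\]
Consequently \eqref{Zw} and \eqref{Zphi} also hold for $n=k+2$, and
\begin{equation}\label{Uw}
\|\nabla^{\le k+3}w_\nu\|_{U^2}\lesssim\varepsilon\,\nu^{-\sigma+\delta}.
\end{equation}

\medskip\noindent\textbf{(C). Low frequencies.}
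We claim that
\begin{equation}\label{FR}
\|F\|_{L^1L^2(\cA_R)}\lesssim\varepsilon^2R^{-1/2+2\delta}.
\end{equation}
Write $Q(\phi,\phi)=Q(a,\phi)+Q(w,a)+Q(w,w)$. For the first two terms we use \eqref{abs} with $a$ in $Z_R$, together with \eqref{Za} and \eqref{Uw}. For $Q(w_{\nu_1},w_{\nu_2})$ we place the factor of lower angular frequency in $Z_R$. By \eqref{Zw} and \eqref{Uw}, its norm is at most
\[
C\varepsilon^2R^{-1/2+\delta}\min\{\nu_1,\nu_2\}^{4/3-\sigma+2\delta}\max\{\nu_1,\nu_2\}^{-\sigma+\delta}.
\]
This is summable because $2\sigma-3\delta>4/3$, and \eqref{FR} follows.

We use Lemma \ref{loc} for $\lambda\le1$ and \eqref{goal} for $\lambda\ge1$. Adding the bound for the datum, we obtain
\begin{equation}\label{mass}
\|P_\lambda f\|_{L^2}+\|P_\lambda F\|_{L^1L^2}\lesssim\varepsilon\,e(\lambda).
\end{equation}

\medskip\noindent\textbf{(D). Terms where the remainder has high angular frequency.}
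Fix the output frequencies $\lambda$ and $\nu$. Let $\phi_<=\sum_{\mu\le\nu/8}\Pi_\mu\phi$, which is zero if $\nu<8$, and write $\phi-\phi_<=a_>+w_>$. Counting degrees shows that $\Pi_\nu Q(\phi_<,\phi_<)=0$. Hence $\Pi_\nu F=\Pi_\nu(F_1+F_2)$, where
\[
F_1=1_{[0,T]}\big(Q(w_>,\phi)+Q(\phi_<,w_>)\big),\qquad F_2=1_{[0,T]}\big(Q(a_>,\phi)+Q(\phi_<,a_>)\big).
\]
Apply \eqref{abs} with $\phi$ or $\phi_<$ in $Z_R$. By \eqref{Zphi} and \eqref{Uw},
\[
\|\nabla^{\le k+2}F_1\|_{L^1L^2(\cA_R)}\lesssim\varepsilon^2R^{-\eta}\nu^{-\sigma+\delta}.
\]
Lemma \ref{loc}, applied to $(1-\Delta)^{k/2+1}F_1$, gives
\begin{equation}\label{F1}
\|P_\lambda\Pi_\nu F_1\|_{L^1L^2}\lesssim\varepsilon^2\jp\lambda^{-k-2}(\lambda/\nu)^\eta\nu^{-\sigma+\delta}\lesssim\varepsilon^2\nu^{-\sigma}\lambda^\delta\jp\lambda^{-k}.
\end{equation}

\medskip\noindent\textbf{(E). Terms where the free wave has high angular frequency.}
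We split $F_2$ into terms
\[
1_{[0,T]}Q(a_{\lambda_1,\mu},P_{\lambda_2}\phi')\quad\text{and}\quad1_{[0,T]}Q(P_{\lambda_2}\phi',a_{\lambda_1,\mu}),
\]
where $\mu>\nu/8$ and $\phi'\in\{\phi,\phi_<\}$. Let $K$ be the $U^2$ norm of the Duhamel integral of one such term, after $P_\lambda\Pi_\nu$ has been applied. We use the notation $\lambda_*,\lambda^*$ of Proposition \ref{NR}.

By Duhamel's formula and \eqref{mass}, $P_{\lambda_2}\phi'$ is a superposition of free waves restricted to half-lines in time, with total mass $O(\varepsilon e(\lambda_2))$. So Proposition \ref{NR} and the second bound in \eqref{Y} give
\[
K\lesssim\varepsilon^2(\lambda^*)^2e(\lambda_1)e(\lambda_2)\,\lambda_*^{-1/2}\mu^{-1+2\delta}.
\]
On the other hand, \eqref{abs}, the first bound in \eqref{Y} and Lemma \ref{loc} give
\[
K\lesssim\varepsilon^2\lambda^*e(\lambda_1)e(\lambda_2)\,(\lambda/\nu)^{1/2-\delta}.
\]
We have $K=0$ unless $\lambda\lesssim\lambda^*$. The geometric mean of the two bounds, with weights $0.45$ and $0.55$, yields
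\[
K\lesssim\varepsilon^2(\lambda^*)^3e(\lambda_1)e(\lambda_2)\,\lambda_*^{-0.225}\lambda^{0.27}\,\mu^{-0.44}\nu^{-0.27}.
\]

The sum over $\mu>\nu/8$ produces $\nu^{-0.71}\le\nu^{-\sigma}$. For the sums over $\lambda_1$ and $\lambda_2$ we use
\[
\lambda_*^{-0.225}\le\lambda^{-0.225}+\lambda_1^{-0.225}+\lambda_2^{-0.225}.
\]
They converge at low frequencies because $e(\lambda_j)\le\lambda_j^{1/3}$. For $\lambda\le1$ they leave the factor $\lambda^{0.045}\le\lambda^\delta$. For $\lambda\ge1$ the constraint $\lambda^*\gtrsim\lambda$ gives the factor $\lambda^{-N+10}\le\lambda^{-k}$. Thus $F_2$ contributes $O(\varepsilon^2\nu^{-\sigma}\lambda^\delta\jp\lambda^{-k})$ to $\|w_{\lambda,\nu}\|_{U^2}$.

Together with \eqref{F1} and \eqref{duh}, this shows that $\mathcal N(T)\lesssim\varepsilon^2$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
We have $\|f^O\|_{\cH^N}=\|f\|_{\cH^N}$ and $\|f^O\|_{H^N}=\|f\|_{H^N}$. Corollary \ref{prob} and Chebyshev's inequality, optimized in $p$, give
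\[
\mathbb P\big(\|f^O\|_Y>\varepsilon_0/2\big)\le C\exp\big(-c\|f\|_{\cH^N}^{-2}\big).
\]
If $\|f\|_{\cH^N}\le\varepsilon_0/2$, then Theorem \ref{det} applies to $f^O$ outside this event. It gives the global solution and the energy bound. By \eqref{goal}, the integral $\int_0^\infty S(-s)Q(u,u)\,ds$ converges absolutely in $H^{N-2}$, and this is the scattering statement. Part (1) is proved.

For part (2), Corollary \ref{prob} shows that $\|f^O\|_Y<\infty$ almost surely. Theorem \ref{det} then applies to $\varepsilon f^O$ whenever $\varepsilon(\|f\|_{\cH^N}+\|f^O\|_Y)\le\varepsilon_0$. \qed

\end{document}
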